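\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[text={6.5in,8.6in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GM}{\mathbb{G}}
\newcommand{\dd}{\,\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}

\title[The fractional porous medium equation on graphs]
{An elementary approach to the fractional\\ porous medium equation on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the existence and smoothing theorems of Berchio,
Santagati and Vallarino for the fractional porous medium equation on infinite
graphs. Functions in their Green-weighted space are bounded, so the problem is
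an ordinary differential equation in that space and Picard's theorem produces a
weak dual solution directly. We also show that this solution is unique, and that
the weighted smoothing estimate holds on every graph and for all positive times.
The logarithmic smoothing estimate on trees follows by splitting a power series,
without heat kernel comparison.
\end{abstract}

\maketitle

\section{Introduction}

Nonlinear diffusion on graphs is often treated with tools designed for unbounded
operators in the continuum. For the normalized Laplacian and its fractional
powers, much lighter tools can suffice. We show this for nonnegative solutions of
\begin{equation}\label{PME}
\begin{cases}
\partial_t u+(-\Delta)^s u^m=0 & \text{in } (0,\infty)\times V,\\
u(0,\cdot)=u_0\ge 0 & \text{in } V,
\end{cases}
\end{equation}
where $(V,b)$ is a connected infinite graph, not necessarily locally finite,
$0<s\le1$ and $m>1$. The notation is fixed in Section~\ref{sec:prel}.

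For the Euclidean theory with $s=1$ we refer to \cite{V}. Bonforte and V\'azquez
\cite{BV} introduced \emph{weak dual solutions} (WDS), which solve
$\partial_t(-\Delta)^{-s}u=-u^m$, and derived smoothing effects from Green
function bounds and the time monotonicity of B\'enilan and Crandall \cite{BC}.
Their method was carried over to manifolds in \cite{BBGG,BBGM}, and to a wide
class of operators, including operators of order zero, in \cite{BE}.

On graphs, mild solutions with $\ell^1$ data were studied in \cite{BSW}.
Berchio, Santagati and Vallarino \cite{BSV} defined WDS of \eqref{PME} and proved
three theorems about them. Under a Nash inequality, a WDS exists for each
nonnegative datum in a weighted space $\ell^1_{\GM^s}(V)$
\cite[Theorem~3.11]{BSV}. On trees with all degrees at least three, smoothing
estimates hold for data in $\ell^1(V)$ \cite[Theorem~4.1]{BSV} and in
$\ell^1_{\GM^s}(V)$ \cite[Theorem~4.4]{BSV}. More recently, Bianchi, Hua, Setti
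and Wojciechowski proved well-posedness in $\ell^\infty$ for filtration equations
with a locally Lipschitz nonlinearity on graphs of bounded weighted degree
\cite{BHSW1}, and characterized the uniqueness of bounded solutions \cite{BHSW2}.

Our first aim is a direct proof of the existence theorem. The proof in \cite{BSV}
starts from the Crandall--Liggett theory in $\ell^1(V)$. It inverts $(-\Delta)^s$
by means of ultracontractivity and Stein's maximal theorem, passes to the limit in
an implicit time discretization, and then takes a second limit to reach general
data. The $\ell^\infty$ theory of \cite{BHSW1} is closer in spirit to ours, but it
does not by itself give the dual equation: $(-\Delta)^s$ annihilates constants, so
it has no left inverse on $\ell^\infty(V)$. We solve the equation in
$\ell^1_{\GM^s}(V)$ itself, where the left-inverse formula is an identity between
power series. This is possible because
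\[
|f|\le(-\Delta)^{-s}|f| .
\]
The same inequality shows that every WDS is bounded, which leads to uniqueness
among all WDS (Theorem~\ref{thm:exist}). In \cite{BSV} uniqueness is obtained
among limits of monotone approximations.

Our second aim is to prove the two smoothing estimates
(Theorems~\ref{thm:log} and~\ref{thm:weighted}). In \cite{BSV} the Green potential
is split according to the distance from a vertex, and the two parts are estimated
by comparing heat kernels with those of homogeneous trees. We split it according
to the number of steps of the random walk. The only geometric input is then a
one-line computation, and the weighted estimate needs no geometry at all. The
comparison result \cite[Proposition~2.2]{BSV}, which has its own interest, is
neither used nor reproved.

Beyond basic calculus and integration theory, we use only the Picard--Lindel\"of
theorem and Gronwall's lemma. Several of the devices below are known, although we
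prove what we need. The series for $(-\Delta)^s$ is the discrete subordination of
\cite{BSC}, and the series for $(-\Delta)^{-s}$ appears in \cite{BSV}. Fixed point
arguments are standard for diffusions with bounded generator, see e.g.\
\cite{CERW}. Proposition~\ref{prop:point} combines the scaling argument of
\cite{BC} with the idea of \cite{BV}. Lemma~\ref{lem:split} is a discrete form of
the usual splitting of a potential into short and long times, as in \cite{Var}.

Section~\ref{sec:prel} collects the facts about the linear operators.
Section~\ref{sec:WDS} treats existence and uniqueness of WDS, and
Section~\ref{sec:smooth} their smoothing. The one estimate specific to trees is
proved in Section~\ref{sec:trees}.

\section{Preliminaries and Green potential estimates}\label{sec:prel}

\subsection{Graph setting}
Let $V$ be countably infinite and let $b\colon V\times V\to[0,\infty)$ be
symmetric and zero on the diagonal, with $\deg(x)=\sum_y b_{xy}<\infty$ for all
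$x$. The graph whose edges are the pairs with $b_{xy}>0$ is assumed connected,
and $d$ is its distance. The norms of $\ell^p(V)$, $1\le p<\infty$, and of
$\ell^\infty(V)$ are
\[
\|f\|_p=\Big(\sum_{x\in V}|f(x)|^p\deg(x)\Big)^{1/p},
\qquad \|f\|_\infty=\sup_{x\in V}|f(x)|.
\]
A \emph{tree with standard weights} is such a graph with no cycles and with
$b_{xy}\in\{0,1\}$. We do not assume a Nash inequality.

\subsection{The fractional Laplacian and its inverse}
The Laplacian is $-\Delta=I-P$, where
\[
Pf(x)=\frac1{\deg(x)}\sum_{y\in V}b_{xy}f(y).
\]
The operator $P$ is Markov, that is, it has a nonnegative kernel and $P1=1$. Let
$h_t(x,y)$ be the symmetric kernel, with respect to $\deg$, of
\begin{equation}\label{heat}
e^{t\Delta}=e^{-t}\sum_{k\ge0}\frac{t^k}{k!}P^k .
\end{equation}
We abbreviate $A=(-\Delta)^s$ and $G=(-\Delta)^{-s}$. Thus $A=I-P$ if $s=1$, and
\begin{gather*}
Af=\frac1{\Gamma(-s)}\int_0^\infty\big(e^{t\Delta}f-f\big)\frac{\dd t}{t^{1+s}}
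\qquad\text{if }0<s<1,\\
Gf(x)=\sum_{y\in V}\GM^s(x,y)f(y)\deg(y),\qquad
\GM^s(x,y)=\frac1{\Gamma(s)}\int_0^\infty h_t(x,y)\frac{\dd t}{t^{1-s}} .
\end{gather*}
Here $A$ acts on bounded functions. The operator $G$ acts on nonnegative
functions, with values in $[0,\infty]$ and the convention $0\cdot\infty=0$, and on
those $f$ for which $G|f|$ is finite.

Consider the binomial series
\[
1-(1-z)^s=\sum_{k\ge1}c_kz^k,\qquad (1-z)^{-s}=\sum_{k\ge0}a_kz^k .
\]
We have $a_k=\frac{\Gamma(k+s)}{\Gamma(s)k!}$ and, if $s<1$,
$c_k=-\frac{\Gamma(k-s)}{\Gamma(-s)k!}$. All coefficients are nonnegative, and
letting $z\uparrow1$ gives $\sum_kc_k=1$. Inserting \eqref{heat} in the
definitions and integrating term by term, we find $Af=\sum_{k\ge1}c_k(f-P^kf)$ and
$Gf=\sum_{k\ge0}a_kP^kf$. In other words,
\begin{equation}\label{series}
A=I-Q,\qquad Q=\sum_{k\ge1}c_kP^k,\qquad G=\sum_{k\ge0}a_kP^k,
\end{equation}
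and $Q$ is again Markov. Since
$\sum a_kz^k=1+(\sum c_kz^k)(\sum a_kz^k)$, Tonelli's theorem gives
\begin{equation}\label{resolvent}
Gf=f+QGf=f+GQf\qquad\text{for all } f\ge0 .
\end{equation}

The weighted spaces of \cite{BSV} are $\ell^1_{x,\GM^s}(V)$, defined for $x\in V$
by the norm $G|f|(x)$, and
\[
X=\ell^1_{\GM^s}(V)=\Big\{f\colon V\to\R\ :\
\|f\|_X=\sup_{x\in V}G|f|(x)<\infty\Big\}.
\]

\begin{lem}\label{lem:X}
The space $X$ is a Banach space, and the operators $A\colon X\to X$ and
$G\colon X\to\ell^\infty(V)$ are bounded. For every $f\in X$,
\begin{equation}\label{key}
|f|\le G|f|\le\|f\|_X\qquad\text{and}\qquad GAf=AGf=f .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{resolvent} we have $|f|\le G|f|$ and $G|Qf|\le GQ|f|\le G|f|$. Hence
$\|Af\|_X\le2\|f\|_X$, while $\|Gf\|_\infty\le\|f\|_X$ by definition. Applying
\eqref{resolvent} to $f_+$ and $f_-$, for which all its terms are bounded, gives
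$GAf=AGf=f$. Finally, a Cauchy sequence $(f_n)$ in $X$ converges uniformly to some
$f$, and Fatou's lemma gives
$\|f-f_n\|_X\le\liminf_j\|f_j-f_n\|_X$, which tends to $0$ as $n\to\infty$.
\end{proof}

\subsection{Green potential estimates}
The next two statements are needed only for Theorem~\ref{thm:log}.

\begin{lem}\label{lem:split}
For every nonnegative $f\in X$ and every integer $N\ge1$,
\[
Gf\le\frac{N^s}{s}\|f\|_\infty+P^NGf .
\]
\end{lem}

\begin{proof}
The sequence $a_k=\prod_{j=1}^k\big(1-\frac{1-s}{j}\big)$ is nonincreasing, and
$a_k\le\exp\big(-(1-s)\sum_{j=1}^k\frac1j\big)\le(k+1)^{s-1}$. Thus
$\sum_{k<N}a_k\le N^s/s$, which bounds the first $N$ terms of the series for $Gf$.
The remainder is $\sum_{k\ge0}a_{N+k}P^{N+k}f\le P^NGf$.
\end{proof}

On trees the last term is exponentially small in $N$. We defer the proof to
Section~\ref{sec:trees}.

\begin{prop}\label{prop:tree}
Let $(V,b)$ be a tree with standard weights and $\deg\ge3$, and let
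$\rho=2\sqrt2/3<1$. For every nonnegative $f\in\ell^1(V)$ and every integer
$N\ge0$,
\[
P^NGf\le\frac{\rho^N}{1-\rho}\|f\|_1 .
\]
In particular, $\ell^1(V)\subset X$.
\end{prop}

\section{Weak dual solutions}\label{sec:WDS}

In this section the graph is arbitrary.

\subsection{Definition of WDS}
We use the notion of \cite[Definition~3.2]{BSV}.

\begin{defi}\label{def:WDS}
Let $0\le u_0\in X$. A measurable function
$u\colon[0,\infty)\times V\to[0,\infty)$ with $u(0,\cdot)=u_0$ is a WDS of
\eqref{PME} if, for all $T>0$ and $x\in V$,
\begin{itemize}
\item $u\in C^0([0,T];\ell^1_{x,\GM^s}(V))$ and $u^m(\cdot,x)\in L^1(0,T)$;
\item for all $\psi\in C^1_c(0,T)$,
\begin{equation}\label{weak}
\int_0^T\psi'(t)\,Gu(t,x)\dd t=\int_0^T\psi(t)\,u^m(t,x)\dd t .
\end{equation}
\end{itemize}
\end{defi}

\subsection{A comparison principle}
For $M\ge0$ let $\phi_M(r)=(\min\{r_+,M\})^m$. This function is nondecreasing and
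Lipschitz on $\R$, with constant $L=mM^{m-1}$, and it equals $r^m$ on $[0,M]$.
Consider the truncated equation
\begin{equation}\label{trunc}
\partial_tu=-A\phi_M(u).
\end{equation}

\begin{lem}\label{lem:comp}
If $u,v\in C^1([0,\infty);\ell^\infty(V))$ solve \eqref{trunc} and $u(0)\le v(0)$,
then $u(t)\le v(t)$ for all $t\ge0$.
\end{lem}

\begin{proof}
Let $w=u-v$ and $E(t)=\|w(t)_+\|_\infty$. The function $g=\phi_M(u)-\phi_M(v)$
satisfies $g\le LE(t)$ everywhere, and $g\ge0$ where $w>0$. Since $Q$ is Markov,
\[
\partial_tw=Qg-g\le LE(t)\qquad\text{wherever } w>0 .
\]
Integrating at each vertex gives $w(t,x)_+\le L\int_0^tE(\tau)\dd\tau$. Taking the
supremum over $x$ and using Gronwall's lemma, we get $E\equiv0$.
\end{proof}

\subsection{Existence and uniqueness of WDS in $\ell^1_{\GM^s}$}

\begin{thm}\label{thm:exist}
For every nonnegative $u_0\in X=\ell^1_{\GM^s}(V)$, Problem \eqref{PME} has
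exactly one WDS $u$. It belongs to $C^1([0,\infty);X)$, solves \eqref{PME}
pointwise, and satisfies
\begin{equation}\label{bounds}
0\le u(t)\le Gu(t)\le Gu_0\le\|u_0\|_X\qquad\text{for all } t\ge0 .
\end{equation}
\end{thm}

\begin{proof}
\emph{Existence.} Let $M=\|u_0\|_X$. We have $\phi_M(0)=0$ and
$|\phi_M(f)-\phi_M(g)|\le L|f-g|$ pointwise. So, by Lemma~\ref{lem:X},
$F(f)=-A\phi_M(f)$ is a globally Lipschitz map of the Banach space $X$ into
itself. For any such map, the Picard--Lindel\"of theorem \cite[Theorem~7.3]{Br}
provides $u\in C^1([0,\infty);X)$ with $\partial_tu=F(u)$ and $u(0)=u_0$.
Comparison with the zero solution gives $u\ge0$. By \eqref{key},
\[
\partial_tGu=-GA\phi_M(u)=-\phi_M(u)\le0 ,
\]
and therefore $u(t)\le Gu(t)\le Gu_0\le M$. This proves \eqref{bounds} and shows
that $\phi_M(u)=u^m$. Hence $u$ solves \eqref{PME} and $\partial_tGu=-u^m$, which
gives \eqref{weak} after an integration by parts. The other conditions in
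Definition~\ref{def:WDS} hold because $u$ is bounded and is continuous with values
in $X$.

\emph{Uniqueness.} Let $v$ be any WDS with datum $u_0$. Both $|v(t,x)-v(\tau,x)|$
and $|Gv(t,x)-Gv(\tau,x)|$ are at most $G|v(t)-v(\tau)|(x)$. So $v(\cdot,x)$ and
$Gv(\cdot,x)$ are continuous, and \eqref{weak} says that, at every vertex,
\[
Gv(t)=Gu_0-\int_0^tv^m(\tau)\dd\tau\qquad\text{for all } t\ge0 .
\]
In particular $v(t)\in X$ and $0\le v\le Gv\le M$. Applying $A$ and using
\eqref{key}, we get
\[
v(t)=u_0-A\int_0^tv^m(\tau)\dd\tau .
\]
Since $A$ is bounded on $\ell^\infty(V)$, the function $v$, and with it $v^m$, is
Lipschitz in $t$ with values in $\ell^\infty(V)$. The same identity then shows that
$v$ belongs to $C^1([0,\infty);\ell^\infty(V))$ and solves \eqref{trunc}.
Lemma~\ref{lem:comp}, applied in both directions, gives $v=u$.
\end{proof}

\subsection{A pointwise estimate for WDS}
From now on we write $\alpha=\frac1{m-1}$, so that $\alpha+1=\alpha m$.

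\begin{prop}\label{prop:point}
The WDS with nonnegative datum $u_0\in X$ satisfies
\begin{equation}\label{point}
t\,u^m(t,x)\le\alpha\,Gu(t,x)\qquad\text{for all } t>0,\ x\in V .
\end{equation}
\end{prop}

\begin{proof}
For $\lambda\ge1$, the function $u_\lambda(t)=\lambda^\alpha u(\lambda t)$ solves
\eqref{PME} with datum $\lambda^\alpha u_0\ge u_0$. Lemma~\ref{lem:comp} with
$M=\lambda^\alpha\|u_0\|_X$ gives $u_\lambda\ge u$. Taking the right derivative at
$\lambda=1$, we obtain $\alpha u+t\,\partial_tu\ge0$, that is,
$tAu^m\le\alpha u$. Now apply $G$, which preserves order, and use \eqref{key} for
$u^m(t)\in X$.
\end{proof}

\section{Smoothing estimates of WDS}\label{sec:smooth}

\subsection{Initial data in $\ell^1$ on trees}
The trees in \cite{BSV} satisfy $\deg\ge q+1$ for some integer $q\ge2$, which
amounts to $\deg\ge3$.

\begin{thm}\label{thm:log}
Let $(V,b)$ be a tree with standard weights and $\deg\ge3$, and let $u$ be the WDS
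of \eqref{PME} with nonnegative, nonzero datum $u_0\in\ell^1(V)$. Then, for a
constant $C$ depending only on $s$ and $m$,
\[
\|u(t)\|_\infty\le\frac{C}{t^{\frac1{m-1}}}
\Big[1+\log\big(t^{\frac1{m-1}}\|u_0\|_1\big)\Big]^{\frac s{m-1}}
\qquad\text{for all } t\ge\|u_0\|_1^{-(m-1)} .
\]
\end{thm}

\begin{proof}
By \eqref{bounds} we have $P^NGu(t)\le P^NGu_0$. Hence \eqref{point},
Lemma~\ref{lem:split} and Proposition~\ref{prop:tree} give, for every integer
$N\ge1$,
\[
t\,\|u(t)\|_\infty^m\le\frac{\alpha N^s}{s}\|u(t)\|_\infty
+\frac{\alpha\rho^N}{1-\rho}\|u_0\|_1 .
\]
Set $Y=t^\alpha\|u(t)\|_\infty$ and $\Lambda=t^\alpha\|u_0\|_1\ge1$. Choose
$N=1+\lfloor\log\Lambda/\log(1/\rho)\rfloor$, so that $\rho^N\Lambda\le1$.
Multiplying by $t^\alpha$, we obtain
\[
Y^m\le\frac{\alpha N^s}{s}\,Y+\frac{\alpha}{1-\rho}.
\]
So either $Y\le1$ or $Y^{m-1}\le\alpha\big(\frac1s+\frac1{1-\rho}\big)N^s$. As
$\rho$ is an absolute constant, in both cases
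$Y\le C(s,m)(1+\log\Lambda)^{\alpha s}$, which is the claim.
\end{proof}

\subsection{Initial data in $\ell^1_{\GM^s}$}
The following statement contains \cite[Theorem~4.4]{BSV}, which concerns the trees
above and times $t\ge\|u_0\|_X^{-(m-1)}$.

\begin{thm}\label{thm:weighted}
On any graph, the WDS of \eqref{PME} with nonnegative datum
$u_0\in X=\ell^1_{\GM^s}(V)$ satisfies
\[
\|u(t)\|_\infty\le\left(\frac{\|u_0\|_X}{(m-1)\,t}\right)^{\frac1m}
\qquad\text{for all } t>0 .
\]
\end{thm}

\begin{proof}
By \eqref{point} and \eqref{bounds},
$t\,u^m(t)\le\alpha\,Gu(t)\le\alpha\|u_0\|_X$.
\end{proof}

\section{Random walk estimates on trees}\label{sec:trees}

It remains to prove Proposition~\ref{prop:tree}. We use the classical device of
bounding transition probabilities by a positive supersolution, see
\cite[Section~7]{W}.

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Fix $y\in V$ and let $g(x)=2^{-d(x,y)/2}$. A vertex $x\ne y$ has one neighbor
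closer to $y$ and $\deg(x)-1$ neighbors farther from $y$. Therefore
\[
\frac{Pg(x)}{g(x)}=\frac{\sqrt2+(\deg(x)-1)/\sqrt2}{\deg(x)}
=\frac1{\sqrt2}\Big(1+\frac1{\deg(x)}\Big)\le\rho ,
\]
and also $Pg(y)/g(y)=1/\sqrt2\le\rho$. The indicator $\delta_y$ of $y$ is at most
$g$, so $P^k\delta_y\le\rho^kg\le\rho^k$. Multiplying by $f(y)$ and summing over
$y$ gives
\begin{equation}\label{decay}
P^kf\le\rho^k\sum_{y\in V}f(y)\le\rho^k\|f\|_1 .
\end{equation}
Since $a_k\le1$, we conclude that
$P^NGf\le\sum_{k\ge N}P^kf\le\frac{\rho^N}{1-\rho}\|f\|_1$.
\end{proof}

\begin{rem}
The tree structure enters only through \eqref{decay}. Suppose that $(V,b)$ is any
graph with $\deg\ge d_0>0$ for which the $\ell^2$-spectrum of $-\Delta$ has bottom
$\beta>0$. The operator $P$ is self-adjoint on $\ell^2(V)$, and
$|\langle Pf,f\rangle|\le\langle P|f|,|f|\rangle\le(1-\beta)\|f\|_2^2$. Hence
\[
\|P^kf\|_\infty\le d_0^{-1/2}(1-\beta)^k\|f\|_2\le d_0^{-1}(1-\beta)^k\|f\|_1 .
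\]
So Theorem~\ref{thm:log} holds on all such graphs, with the same proof and with
$C=C(s,m,d_0,\beta)$.
\end{rem}

\end{document}
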